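\documentclass[12pt,letterpaper]{amsart}

\usepackage{amssymb,latexsym,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\ol}{\overline}
\def \CC{\mathbb{C}}

\begin{document}

\title[The mapping problem]{A direct solution to Sheil-Small's harmonic mapping problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bshouty, Lundberg and Weitsman proved that the interior of every Jordan polygon is the univalent image of the disk under the Poisson integral of a step function. We give a simpler proof: with steps whose lengths are the powers of one large number, the Jacobian is a nearly diagonal Hermitian form whose diagonal entries are areas of triangles.
\end{abstract}
\maketitle

\section{Introduction}

Poisson integrals of step functions form a basic class of harmonic mappings of the unit disk $U$ (see \cite{Duren}). The univalent ones have polygonal images, and they occur in the conformal parametrization of the minimal graphs of Jenkins and Serrin \cite{JS,BW}. Recent work concerns approximation by these mappings \cite{W}, their uniqueness \cite{HRW}, and explicit formulas for certain quadrilaterals \cite{DK}. The question of their existence was raised by T.~Sheil-Small \cite{SS} in 1989.

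\medskip
\noindent{\bf The mapping problem.} {\it Is the interior of every Jordan polygon the image of $U$ under some univalent Poisson integral of a step function?}
\medskip

For convex polygons the answer is yes, by the theorem of Rad\'o, Kneser and Choquet \cite{Rado,Kneser,Choquet}. Sheil-Small expected counterexamples in general, but D.~Bshouty, E.~Lundberg and A.~Weitsman \cite{BLW} showed that there are none.

\begin{thm}\label{thm:main}
Let $\Pi=[c_1,c_2,\dots,c_n,c_1]$ be a positively oriented Jordan polygon with interior $D$. There are numbers $0=t_0<t_1<\dots<t_n=2\pi$ such that the Poisson integral of the step function
\begin{equation}\label{eq:step}
f(e^{it})=c_k\qquad(t_{k-1}<t<t_k)
\end{equation}
maps $U$ univalently onto $D$.
\end{thm}

The proof in \cite{BLW}, the only earlier one known to us, writes $f=h+\ol g$ and rests on Sheil-Small's criterion \cite[Theorem 5]{SS}, which reduces univalence to the location of the zeros of $h'$. It starts from a triangle, where the Rad\'o--Kneser--Choquet theorem applies, and attaches one ``ear'' \cite{Meisters} at a time, giving each new vertex a short arc. At each stage the old zeros are followed by Hurwitz's theorem, and a new zero, which tends to two merging poles, is located by rescaling and a second use of Hurwitz's theorem.

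We take from \cite{BLW} the idea of clipping ears and giving them short arcs. What is new is the analytic part. We write down all the intervals at once and read off the sign of the Jacobian from one identity. No zeros have to be counted or located, and the theorems of Sheil-Small, Rad\'o--Kneser--Choquet and Hurwitz are not needed. Besides calculus and the Jordan curve theorem for polygons, we use only that a polygon has a diagonal and that a proper local homeomorphism is a covering.

Section 2 contains the whole proof. Section 3 is a supplement which makes its one large parameter explicit.

\section{A direct solution to the mapping problem (proof of Theorem \ref{thm:main})}

For $v,w\in\CC$ write $v\times w=\operatorname{Im}(\ol v w)$, and let
$$s_k=c_{k+1}-c_k\qquad(1\le k\le n-1).$$
Polygons are allowed to have straight angles. A \emph{diagonal} is a segment which joins two vertices and otherwise lies in the interior of the polygon. The following fact is classical (see the proof of \cite[Theorem 3.1]{BCKO}).

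\medskip
\noindent{\bf Lemma A.} {\it A Jordan polygon with at least four vertices has a diagonal.}
\medskip

We recall the argument. An extreme point $v$ of the convex hull is a vertex with interior angle less than $\pi$. Let $T$ be the closed triangle formed by $v$ and its neighbors $v',v''$. No side crosses $[v,v']$ or $[v,v'']$, so if $T$ contains no fourth vertex, then $[v',v'']$ is a diagonal. Otherwise, among the other vertices in $T$, let $w$ be farthest from the line $v'v''$. The parallel to this line through $w$ cuts off from $T$ an open triangle at $v$ which no side can enter, so $[v,w]$ is a diagonal.

\medskip
\noindent{\bf Claim 1:} The vertices $c_2,\dots,c_{n-1}$ can be deleted from the list $c_1,\dots,c_n$ one at a time, in such a way that each $c_p$ and its neighbors $c_a,c_b$ at the moment of its deletion ($a<p<b$) satisfy
\begin{equation}\label{eq:area}
\Delta_p:=(c_p-c_a)\times(c_b-c_p)>0.
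\end{equation}

For $n=3$ this says that $\Pi$ is positively oriented. For $n>3$, a diagonal $[c_j,c_k]$ with $j<k$ cuts $\Pi$ into two positively oriented Jordan polygons with fewer vertices, namely $c_j,\dots,c_k$ and $c_1,\dots,c_j,c_k,\dots,c_n$. By induction, we may carry out the deletions for the first polygon and then those for the second. This verifies Claim 1.

\medskip
We now define the mapping, working in the upper half-plane $H$. Let $N>1$. For $1<p<n$ put
$$\ell_p=N^m\quad\text{if $c_p$ is the $m$-th vertex deleted},$$
and choose real points $x_1<\dots<x_{n-1}$ with $x_p-x_{p-1}=\ell_p$. Set
\begin{equation}\label{eq:F}
F(z)=c_n-\frac1\pi\sum_{k=1}^{n-1}s_k\,\theta_k(z),\qquad \theta_k(z)=\arg(z-x_k)\in(0,\pi).
\end{equation}
Then $F$ is bounded and harmonic in $H$, with boundary value $c_p$ on $(x_{p-1},x_p)$ for $1\le p\le n$, where $x_0=-\infty$ and $x_n=+\infty$. Hence
$$f(\zeta)=F\Big(i\,\frac{1+\zeta}{1-\zeta}\Big)\qquad(\zeta\in U)$$
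is the Poisson integral of \eqref{eq:step} with $t_k=\pi+2\arctan x_k$. It suffices to show that $F$ maps $H$ univalently onto $D$.

\medskip
\noindent{\bf Claim 2:} If $N$ is large enough, the Jacobian $J$ of $F$ is positive throughout $H$.
\medskip

The theorem follows from Claim 2 by a standard topological argument, which we give first. By \eqref{eq:F},
\begin{align*}
F(z)&=c_{k+1}-(c_{k+1}-c_k)\,\theta_k(z)/\pi+o(1)&&(z\to x_k),\\
F(z)&=c_n-(c_n-c_1)\,(\arg z)/\pi+o(1)&&(z\to\infty),
\end{align*}
and at every other real point $F$ tends to a vertex. Thus all cluster values of $F$ at the boundary of $H$, including $\infty$, lie on $\Pi$. By Claim 2, $F$ is a local homeomorphism, so $F(H)$ is a bounded open set whose boundary lies in $\Pi$. The exterior of $\Pi$ is connected and unbounded, so $F(H)$ misses it. Being open, $F(H)$ then misses $\Pi$ as well. Therefore $F$ maps $H$ into $D$, and $F:H\to D$ is proper, because its cluster values lie on $\Pi$. A proper local homeomorphism between plane domains is a covering map (see \cite{Ho}). Since $D$ is simply connected, $F$ is a homeomorphism of $H$ onto $D$.

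\begin{proof}[Proof of Claim 2]
Let $z=x+iy\in H$ and $u_k=1/(z-x_k)$. We have
$$\partial_x\theta_k=-y|u_k|^2,\qquad \partial_y\theta_k=(x-x_k)|u_k|^2,\qquad u_k-u_j=(x_k-x_j)u_ju_k.$$
Expanding $J=F_x\times F_y$, with sums over $1\le j<k\le n-1$, we find
\begin{align*}
\pi^2J&=\sum_{j<k}(s_j\times s_k)\,(\partial_x\theta_j\,\partial_y\theta_k-\partial_x\theta_k\,\partial_y\theta_j)\\
&=y\sum_{j<k}(s_j\times s_k)\,(x_k-x_j)\,|u_ju_k|^2
=y\sum_{j<k}(s_j\times s_k)\,\frac{|u_k-u_j|^2}{x_k-x_j}.
\end{align*}
In terms of the nonzero numbers $\xi_q=(u_q-u_{q-1})/\sqrt{\ell_q}$, $1<q<n$, this says that $\pi^2J=y\,Q_N(\xi)$, where
\begin{equation}\label{eq:Q}
Q_N(\xi)=\sum_{j<k}(s_j\times s_k)\,\bigg|\sum_{j<q\le k}\sqrt{\frac{\ell_q}{x_k-x_j}}\;\xi_q\bigg|^2 .
\end{equation}
Regard $Q_N$ as a Hermitian form on $\CC^{n-2}$. Its coefficients do not depend on $z$, and it is enough to show that it is positive definite for large $N$.

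For $j<k$, let $p(j,k)$ be the index of the last of $c_{j+1},\dots,c_k$ to be deleted. The terms of $x_k-x_j=\ell_{j+1}+\dots+\ell_k$ are distinct powers of $N$, the largest being $\ell_{p(j,k)}$. So as $N\to\infty$, the square root in \eqref{eq:Q} tends to $1$ for $q=p(j,k)$ and to $0$ for every other $q$. Thus $Q_N$ converges, coefficient by coefficient, to the diagonal form
$$Q_\infty(\xi)=\sum_{j<k}(s_j\times s_k)\,|\xi_{p(j,k)}|^2 .$$

Fix $p$, and let $a,b$ be as in Claim 1. The other vertices between $c_a$ and $c_b$ are deleted before $c_p$, while $c_a$ and $c_b$ are deleted later or never. Hence $p(j,k)=p$ exactly when $a\le j<p\le k<b$, and the coefficient of $|\xi_p|^2$ in $Q_\infty$ is
$$(s_a+\dots+s_{p-1})\times(s_p+\dots+s_{b-1})=(c_p-c_a)\times(c_b-c_p)=\Delta_p>0 .$$
So $Q_\infty$ is positive definite, and therefore so is $Q_N$ for all large $N$.
\end{proof}

\begin{remark}
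The use of Hermitian forms to confine the zeros of a polynomial to a half-plane goes back to Hermite \cite{Hermite}. Up to a constant factor and a choice of basis, $Q_N$ is Hermite's form for the numerator of the rational function $F_z$. This links the proof above, which does not use that fact, to the zeros studied in \cite{SS,BLW}.
\end{remark}

\section{The perimeter lemma}

Theorem \ref{thm:main} is now proved. Since the intervals depend on a single parameter, it is also easy to say how large that parameter should be. Let $L$ be the perimeter of $\Pi$, and let $A=\frac12\min_p\Delta_p$ be the smallest area among the triangles in Claim 1.

\begin{lemma}[Perimeter lemma]
The mapping \eqref{eq:F} takes $H$ univalently onto $D$ for every $N>1$ with
$$N\ge \frac{L^4}{16A^2}.$$
\end{lemma}

\begin{proof}
Fix $j<k$ and let $p=p(j,k)$. Put $\lambda_q=\sqrt{\ell_q/(x_k-x_j)}$ for $j<q\le k$, and $\lambda_q=0$ otherwise. Then $\lambda$ is a unit vector, and $1-\lambda_p^2\le 1/N$ because
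$$x_k-x_j\le\ell_p\,(1+N^{-1}+N^{-2}+\cdots).$$
The orthogonal projections onto $\lambda$ and onto the $p$-th coordinate axis differ by a Hermitian matrix of rank at most two and trace zero, whose square has trace $2(1-\lambda_p^2)$. The norm of this matrix is therefore $(1-\lambda_p^2)^{1/2}$, so that
$$\bigg|\,\Big|\sum_q\lambda_q\xi_q\Big|^2-|\xi_p|^2\bigg|\le\frac{|\xi|^2}{\sqrt N}.$$
Since $\sum_{j<k}|s_j\times s_k|<L^2/2$ and $Q_\infty(\xi)\ge2A|\xi|^2$, we obtain for $\xi\ne0$
$$Q_N(\xi)>\Big(2A-\frac{L^2}{2\sqrt N}\Big)|\xi|^2\ge0 .$$
Thus $J>0$ in $H$, and the conclusion follows as in Section 2.
\end{proof}

\end{document}
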